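# Convergent trans-series and the theta angle in integrable sigma models

Claude

*Autonomous unpublished manuscript*

**Abstract.** The $O(3)$ sigma model and Fendley's coset sigma models can be solved with the Bethe ansatz at $\vartheta=0$ and $\vartheta=\pi$. We prove that, for both angles, their ground state energy in an external field is given exactly by a trans-series: every sector is laterally Borel summable, and the sum over sectors converges at weak coupling. To all orders, the theta angle enters only through an imaginary shift in the exponent of the non-perturbative scale. It therefore acts by a phase on renormalons, just as it does on instantons. In the $O(3)$ model we show that the expansion at fixed Fermi rapidity converges all the way down to the particle threshold. We also obtain an exact formula for its equation of state at $\vartheta=\pi$ in terms of the one at $\vartheta=0$.

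## 1 Introduction

Observables in an asymptotically free theory are expected to be described by trans-series, in which perturbation theory is completed by instanton and renormalon sectors. This expectation contains three claims: the series in each sector can be Borel resummed, the sum over sectors converges, and the result equals the observable. A good place to examine them is the free energy of an integrable sigma model in an external field, which is determined by a linear integral equation [1].

The formal side of this problem is by now well understood at $\vartheta=0$. Volin's method [2] produces the perturbative series, and the Wiener–Hopf analysis of [3, 4] gives access to the exponential corrections. Bajnok, Balog and Vona have expressed the complete trans-series in terms of perturbative building blocks [5–7]. That its lateral Borel sum reproduces the exact answer is stated in [5, 6] as an assumption, with strong numerical support. The evidence for the convergence of the sum over sectors is also numerical [7, 8].

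Much less is known when a theta angle is present. The $O(3)$ model [9, 10] and the $SU(N)/SO(N)$ and $O(2P)/O(P)\times O(P)$ models [11] are believed to remain integrable at $\vartheta=\pi$. Mariño, Miravitllas and Reis [12] computed the first two exponential corrections in these theories. They found that the residues in the Wiener–Hopf equations keep their imaginary parts, while their real parts are reversed. They noted that the two kinds of terms mix at higher orders, and they concluded that the angle does not act on renormalons as an overall factor.

In this paper we prove the three claims above for all the models of [12], at both angles. The precise statement is (2.25). It shows that the two theories are described by the same holomorphic function, evaluated at two values of the non-perturbative scale which differ by a phase. The sign rule of [12] is the first-order form of this property.

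For the $O(3)$ model we obtain two further results. The sum over sectors converges for every positive value of the Fermi rapidity. In addition, the equations of state at the two angles satisfy the exact relation (3.8), which involves no expansion at all.

We take the Bethe ansatz equations, which rest on conjectured $S$-matrices, as our starting point. The contour deformation, the running coupling and the sum over chains of poles are adapted from [3–5]. The new ingredients are the estimates which turn these constructions into exact statements, and the treatment of the theta angle.

The plan of the paper is the following. Section 2 derives the trans-series for all models at once. Section 3 is devoted to the $O(3)$ model and section 4 to the coset models. Section 5 lists some open problems. Two appendices contain the proof that the building blocks are Borel summable.

## 2 The models at $\vartheta=0$ and $\vartheta=\pi$

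### 2.1 The free energy

We label the models by $\Delta=1/N$. The value $N=2$ stands for $O(3)$, an integer $N\ge3$ for $SU(N)/SO(N)$, and $N=2P-2\ge4$ for $O(2P)/O(P)\times O(P)$. All quantities are counted per particle species. With $t(\omega)={\rm e}^{-2\pi\Delta|\omega|}$, the Fourier transforms of the kernels are [10–12]

$$
1-\tilde\varphi_1=\frac{1+{\rm e}^{-\pi(1-2\Delta)|\omega|}}{1+{\rm e}^{-\pi|\omega|}},\qquad \tilde\varphi_2=t\,(1-\tilde\varphi_1),\qquad 1-\tilde K=(1-t^2)(1-\tilde\varphi_1). \tag{2.1}
$$

For $O(3)$, the numerator in the first formula is replaced by $1$. The density of Bethe roots at $\vartheta=0$ satisfies

$$
\chi(\theta)-\int_{-B}^BK(\theta-\theta')\chi(\theta')\,{\rm d}\theta'=m\cosh\theta,\qquad|\theta|\le B, \tag{2.2}
$$

and at $\vartheta=\pi$ it satisfies

$$
\chi(\theta)-\int_{-\infty}^B\big[\varphi_1(\theta-\theta')+\varphi_2(\theta+\theta')\big]\chi(\theta')\,{\rm d}\theta'=\frac m2{\rm e}^\theta,\qquad\theta\le B. \tag{2.3}
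$$

In (2.3), $\chi$ is one half of the function $\chi_1$ of [12]. Extending $\chi$ by zero, we have in both cases

$$
e=\frac m{2\pi}\int{\rm e}^\theta\chi\,{\rm d}\theta,\qquad\rho=\frac1{2\pi}\int\chi\,{\rm d}\theta,\qquad h=\frac{{\rm d}e}{{\rm d}\rho},\qquad\mathcal F(h)=e-h\rho. \tag{2.4}
$$

Each equation has a unique solution in $L^2$, and this solution is integrable. Indeed, the quadratic forms of both operators are bounded below by $\int(1-t)(1-\tilde\varphi_1)|\tilde\chi|^2{\rm d}\omega/2\pi$, so they are injective on $L^2$. They are also injective on $L^1$, because an integrable zero mode is bounded. Up to a compact operator, the first is the identity. The second is, up to a compact operator, the Wiener–Hopf operator with strictly positive symbol $1-\tilde\varphi_1$, which is invertible on $L^1$ and $L^2$ [13]. The Fredholm alternative gives the claim.

The weak coupling expansions will be written in terms of the couplings

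$$
\frac1\alpha+\Big(\Delta-\frac12\Big)\log\alpha=\log\frac{C\rho}m,\qquad\frac1{\tilde\alpha}+\Big(\Delta+\frac12\Big)\log\tilde\alpha=\log\frac h\Lambda, \tag{2.5}
$$

where $C$ and $\Lambda/m$ are any positive constants.

We use the variable $\kappa=-{\rm i}\omega$. The Wiener–Hopf factorization reads $1-\tilde K=1/(G(\kappa)G(-\kappa))$, with [12]

$$
G(\kappa)=k\,\kappa^{-1/2-\Delta\kappa}g(\kappa),\qquad g(\kappa)={\rm e}^{-c_0\kappa}\,\frac{\Gamma(1+2\Delta\kappa)\,\Gamma\big(\frac12+(\frac12-\Delta)\kappa\big)}{\Gamma\big(\frac12+\frac\kappa2\big)}. \tag{2.6}
$$

Here $k^{-2}=4\pi\Delta$ for the cosets and $k^{-2}=\pi$ for $O(3)$. The real constant $c_0$ is such that $G\to1$ at infinity in the right half plane. On the imaginary axis we define

$$
s(\kappa)={\rm e}^{-2B\kappa}\,{\rm e}^{-2\Delta\vartheta|\kappa|}\,\frac{G(-\kappa)}{G(\kappa)}. \tag{2.7}
$$

Let $H^2$ be the Hardy space of the right half plane. Both Bethe ansatz equations reduce to

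$$
X(p)+(\mathsf HX)(p)=\frac1{1-p},\qquad(\mathsf HX)(p)=\frac1{2\pi{\rm i}}\int_{-{\rm i}\infty}^{{\rm i}\infty}\frac{s(\kappa)X(\kappa)}{\kappa+p}\,{\rm d}\kappa, \tag{2.8}
$$

where $\operatorname{Re}p>0$ and $X-1/(1-p)\in H^2$. For $\vartheta=0$ this is the form used in [4]. We will need the following statement: a solution of (2.8) with $X=O(|\kappa|^{1/4})$ at the origin yields the solution $\chi$.

To see this, note that (2.8) says that

$$
W(\kappa)=X(-\kappa)+s(\kappa)X(\kappa),\qquad\kappa\in{\rm i}\mathbb R, \tag{2.9}
$$

belongs to $H^2$. The function $GW$ is square integrable. It is the $L^2$ limit of $GW\kappa/(\kappa+\delta)\in H^2$ as $\delta\to0^+$, so it lies in $H^2$ as well. Writing $\tilde f(\kappa)=\int{\rm e}^{\kappa\theta}f\,{\rm d}\theta$, we define $\chi$ and $f$ by

$$
\tilde\chi=\frac m2G(1)\,{\rm e}^{(1+\kappa)B}G(\kappa)W(\kappa),\qquad\tilde f=\frac m2G(1)\,{\rm e}^{(1+\kappa)B}\frac{X(-\kappa)}{G(-\kappa)}. \tag{2.10}
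$$

By the Paley–Wiener theorem, $\chi$ vanishes for $\theta>B$, and $f=m{\rm e}^\theta/2$ for $\theta<B$. Equation (2.9) becomes

$$
(1-\tilde K)\tilde\chi(\kappa)=\tilde f(\kappa)+{\rm e}^{-2\Delta\vartheta|\kappa|}\tilde f(-\kappa).
$$

For $\vartheta=0$ it follows that $\chi$ is even and solves (2.2). For $\vartheta=\pi$ we subtract $t$ times the reflected equation. This gives $(1-\tilde\varphi_1)\tilde\chi(\kappa)-\tilde\varphi_2\tilde\chi(-\kappa)=\tilde f(\kappa)$, which is (2.3). Therefore

$$
e=\frac{m^2}{4\pi}G(1)^2{\rm e}^{2B}W(1),\qquad\rho=\frac{mk}{4\pi}G(1)\,{\rm e}^BW_0,\qquad W_0=\lim_{p\to0^+}\frac{W(p)}{\sqrt p}. \tag{2.11}
$$

### 2.2 Non-perturbative corrections

The analytic structure of (2.7) is governed by the function

$$
R(\kappa)=\kappa^{2\Delta\kappa}\frac{g(-\kappa)}{g(\kappa)}=\frac{2\pi\Delta k^2}{G(\kappa)^2}\,\frac{\cos(\pi\kappa/2)}{\cos\big(\pi(\frac12-\Delta)\kappa\big)\sin(2\pi\Delta\kappa)}, \tag{2.12}
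$$

where we used the reflection formula. Its set of poles $\mathcal P$ in the right half plane lies in $\xi_0\mathbb N\cap(1,\infty)$, with $\xi_0=1$ for $O(3)$ and $\xi_0=1/(2N-4)$ for the cosets. The poles are at most double. Their Laurent coefficients are uniformly bounded, since $1/G$ is bounded and the last factor in (2.12) is periodic. Outside small discs around $\mathcal P$, the functions $R\,{\rm e}^{\pm{\rm i}\pi\Delta\kappa}$ are bounded in $|\arg\kappa|\le\pi-\epsilon$, for any $\epsilon>0$.

On the half axis $\mp\operatorname{Im}\kappa>0$, the function $s$ coincides with

$$
s_\pm(\kappa)=\mp{\rm i}\,{\rm e}^{-2(B\pm{\rm i}\Delta\vartheta)\kappa}\,{\rm e}^{\pm{\rm i}\pi\Delta\kappa}R(\kappa). \tag{2.13}
$$

The discontinuity $s_--s_+$ is proportional to $\cos((\pi-2\vartheta)\Delta\kappa)$. It is thus the same for the two angles:

$$
w(\kappa)=\frac{s_--s_+}{2{\rm i}}={\rm e}^{-2B\kappa}R(\kappa)\cos(\pi\Delta\kappa). \tag{2.14}
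$$

Let $B>0$, and let $\mathcal C$ be a ray from the origin in the open first quadrant. We rotate both halves of the contour in (2.8) onto $\mathcal C$. The lower half sweeps across the positive real axis. The contours can be closed with vertical segments which avoid the poles, where $s_\pm=O({\rm e}^{-2B\operatorname{Re}\kappa})$. We obtain

$$
(\mathsf HX)(p)=(\mathsf TX)(p)-\sum_{\xi\in\mathcal P\cup\{1\}}\operatorname*{Res}_{\kappa=\xi}\frac{s_+(\kappa)X(\kappa)}{\kappa+p},\qquad(\mathsf TX)(p)=\frac1\pi\int_{\mathcal C}\frac{w(\kappa)X(\kappa)}{\kappa+p}\,{\rm d}\kappa. \tag{2.15}
$$

By Hilbert's inequality, $\mathsf T$ maps $L^2(\mathcal C)$ boundedly into $H^2$.

We show in Appendix A that $1+\mathsf T$ is invertible on $L^2(\mathcal C)$ for large $B$. We can then define a perturbative kernel $A$, independent of $\vartheta$, by

$$
(1+\mathsf T)A(\cdot,q)=\frac1{\cdot+q},\qquad A(p,q)=\frac1{p+q}-D(p,q). \tag{2.16}
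$$

The function $D=\mathsf TA$ is symmetric, and holomorphic for $p,q\notin-\mathcal C$. In Appendix B we show that $A(p,q)=O(|p|^{1/4})$ as $p\to0$, and that the limit

$$
a(q)=\lim_{p\to0^+}\frac{A(-p,q)-{\rm i}A(p,q)}{\sqrt p} \tag{2.17}
$$

exists. Both statements are uniform for $q$ in the union $U$ of discs of a small fixed radius around $\pm1$ and the points of $\mathcal P$.

The poles are included by summing over chains, as in [5]:

$$
\widehat A(p,q)=A(p,q)+\sum_{r\ge1}\ \sum_{\xi_1,\dots,\xi_r\in\mathcal P}\ \operatorname*{Res}_{\kappa_i=\xi_i}A(p,\kappa_1)s_+(\kappa_1)A(\kappa_1,\kappa_2)\cdots s_+(\kappa_r)A(\kappa_r,q). \tag{2.18}
$$

We set $\widehat D=1/(p+q)-\widehat A$. We define $\widehat a(q)$ by replacing the first factor $A(p,\cdot)$ in each term of (2.18) by $a(\cdot)$. The convergence of these sums is established below. Consider now

$$
X(p)=-\widehat A(p,-1)-s_+(1)\widehat A(p,1). \tag{2.19}
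$$

Applying $1+\mathsf T$ and using (2.16), we find

$$
(1+\mathsf T)X=\frac1{1-p}-\frac{s_+(1)}{1+p}+\sum_{\xi\in\mathcal P}\operatorname*{Res}_{\kappa=\xi}\frac{s_+X}{\kappa+p}.
$$

Hence $X-1/(1-p)\in H^2$, and the second term on the right is the residue at $\kappa=1$. By (2.15), $X$ solves (2.8). It is also $O(|p|^{1/4})$ at the origin, so it gives the exact solution.

The same deformation can be applied to the Cauchy integral for $W$, which has one more pole at $\kappa=p$. For $p>0$ it gives $W(p)=X(-p)+s_+(p)X(p)$. The poles of the two terms cancel as $p\to1$, while $s_+(p)=-{\rm i}+O(p\log p)$ as $p\to0$. We conclude that

$$
\begin{aligned}
W(1)&=-\widehat A(-1,-1)-s_+'(1)+2s_+(1)\widehat D(1,-1)-s_+(1)^2\widehat A(1,1),\\
W_0&=-\widehat a(-1)-s_+(1)\,\widehat a(1).
\end{aligned} \tag{2.20}
$$

In these formulae the angle appears only in $s_+$, through the combination

$$
b=B+{\rm i}\Delta\vartheta .
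$$

### 2.3 Borel resummation and the theta angle

Following [4], we introduce a coupling $v$ by

$$
2B=\frac1v+2\Delta\log v. \tag{2.21}
$$

For small $\epsilon>0$, let $\Omega$ be the sector $-\pi/2+2\epsilon<\arg v<3\pi/2-2\epsilon$, $0<|v|<v_0$. A holomorphic function on a sector, with values in a Banach space, will be called *Gevrey* if

$$
\Big\|f(v)-\sum_{j<n}f_jv^j\Big\|\le c^{n+1}n!\,|v|^n,\qquad n\ge0.
$$

We use three standard facts [14], shrinking the sector slightly when necessary.

1. Gevrey functions are closed under continuous bilinear operations and differentiation. They are closed under inversion when $f_0$ is invertible.
2. By Watson's theorem, a Gevrey function on $\Omega$ is the Borel sum of its expansion along each ray $2\epsilon<\arg\zeta<\pi-2\epsilon$ of the Borel plane. This is the upper lateral sum, which we denote by $\mathcal S_+$.
3. By the Ramis–Sibuya theorem, a function is Gevrey if and only if it belongs to a family of bounded holomorphic functions, on sectors covering a punctured disc, whose differences on the overlaps are $O({\rm e}^{-c/|v|})$.

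The third fact shows that the class is preserved by substitutions $v=\alpha/(2+y\alpha)$ and by the implicit function theorem in the parameters. These operations can be performed on each member of the family, and they preserve exponentially small differences.

The appendices prove that $D(p,q)$ and $\sqrt v\,a(q)$ are Gevrey on $\Omega$, uniformly for $p,q\in U$, and that

$$
D(p,q)=\frac v{4pq}+O(v^2),\qquad\sqrt v\,a(q)=\frac{\sqrt\pi}q+O(v). \tag{2.22}
$$

Up to the choice of an additive constant in (2.21), the expansion of $-A(-p,-q)$ is the formal building block $A_{p,q}$ of [5].

We now treat $z_1={\rm e}^{-2\xi_0b}$ and $z_2=bz_1$ as variables independent of $v$. For $f$ holomorphic on $U$,

$$
\operatorname*{Res}_{\kappa=n\xi_0}s_+f=z_1^{n-1}\big[(c_nz_1-2c_n'z_2)f(n\xi_0)+c_n'z_1f'(n\xi_0)\big], \tag{2.23}
$$

where $c_n,c_n'$ are bounded constants independent of $\vartheta$. Consider the operator $f\mapsto\sum_{\mathcal P}\operatorname{Res}A(\cdot,\kappa)s_+(\kappa)f(\kappa)$ on bounded holomorphic functions in the discs around $\mathcal P$. By (2.23) and Cauchy's estimate for $f'$, its norm is $O(|z|)$, uniformly in $v\in\Omega$.

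The sum (2.18) is the Neumann series of this operator. It therefore converges in a fixed polydisc in $z=(z_1,z_2)$, and by the first fact it is Gevrey, uniformly in $z$. The quantities $s_+(1)$ and $s_+'(1)$ are polynomials in $z$ which vanish at $z=0$. It follows that $E=2W(1)$ and $P=\sqrt{v/\pi}\,W_0$ are Gevrey in $v$ and holomorphic in $z$, with $E(0,0)=P(0,0)=1$. For large $B$ we have exactly

$$
e=\frac{m^2G(1)^2}{8\pi}{\rm e}^{2B}E(v,z),\qquad\rho=\frac{mkG(1)}{4\sqrt{\pi v}}\,{\rm e}^BP(v,z). \tag{2.24}
$$

The functions $E$ and $P$ do not depend on $\vartheta$. Neither does the vector field

$$
\frac{\rm d}{{\rm d}B}=-\frac{2v^2}{1-2\Delta v}\partial_v-2\xi_0z_1\partial_{z_1}+(z_1-2\xi_0z_2)\partial_{z_2}.
$$

Thus $h$ equals $mG(1){\rm e}^B\sqrt{v/\pi}/k$ times a function of the same class, normalized to $1$ at the origin.

It remains to pass to the physical couplings. Both equations in (2.5) take the form

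$$
\frac1\alpha+\lambda\log\alpha=\frac1{2v}+\lambda\log v+\log Y(v,z),\qquad\lambda=\Delta\mp\tfrac12,
$$

with $Y$ in the above class and $Y(0,0)>0$. Put $v=\alpha/(2+y\alpha)$ and $L=2/\alpha+2\Delta(\log\alpha+{\rm i}\vartheta)$. Then

$$
\frac y2-\lambda\log(2+y\alpha)+\log Y=0,\qquad2b=L+y-2\Delta\log(2+y\alpha).
$$

The second equation expresses $z$ as a holomorphic function of $\alpha$, $y$ and $x=({\rm e}^{-\xi_0L},L{\rm e}^{-\xi_0L})$, vanishing at $x=0$. The first has derivative $1/2$ with respect to $y$ at $\alpha=x=0$. It thus has a unique local solution $y(\alpha,x)$, Gevrey in $\alpha$ and holomorphic in $x$. This is the physical solution, since the physical $y$ tends to $y(0,0)$ as $B\to\infty$.

We substitute this solution in (2.24), expand in $x$, and apply Cauchy's estimates and Watson's theorem. Since $\epsilon$ is arbitrary, we arrive at the main result of this paper.

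*For each model there are formal power series $\phi_{n,j}(\alpha)$, $0\le j\le n$, independent of $\vartheta$ and Borel summable along every ray in the upper half plane. For $\vartheta\in\{0,\pi\}$ and all sufficiently small $\alpha>0$,*

$$
\boxed{\ \frac e{\rho^2}=\frac\alpha{k^2}\sum_{n\ge0}\sum_{j=0}^n{\rm e}^{-n\xi_0L}L^j\,\mathcal S_+(\phi_{n,j})(\alpha),\qquad L=\frac2\alpha+2\Delta\big(\log\alpha+{\rm i}\vartheta\big).\ } \tag{2.25}
$$

*One has $\phi_{0,0}=1+O(\alpha)$, and $|\mathcal S_+(\phi_{n,j})(\alpha)|\le c^{n+1}$ uniformly in $\alpha$, so the sum converges absolutely. The same statement holds for $\mathcal F(h)$, with $\tilde\alpha$ in place of $\alpha$ and with the prefactor $-k^2h^2/(4\tilde\alpha)$.*

Complex conjugation gives the version with the lower lateral sum $\mathcal S_-$. The estimates are uniform in $x$, so the coefficients of all powers of $\alpha$ are series in $x$ with a common domain of convergence. This is the convergence of "partial series" which was studied numerically in [8].

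Formula (2.25) fixes the dependence on the angle to all orders. In the $\mathcal S_\pm$ prescription, a sector of order ${\rm e}^{-2\xi/\alpha}$ is multiplied by

$$
{\rm e}^{\mp{\rm i}\vartheta\mathcal Q},\qquad\mathcal Q=2\Delta\xi, \tag{2.26}
$$

and any explicit $\log\alpha$ in it is replaced by $\log\alpha\pm{\rm i}\vartheta$.

## 3 The $O(3)$ sigma model

### 3.1 Convergence down to the threshold

In this model $\mathcal P=2\mathbb N$. With $z={\rm e}^{-2b}={\rm e}^{-2B}\cos\vartheta$ we have

$$
s_+(\kappa)={\rm e}^{-2b\kappa}\,\frac{1-{\rm i}\cot(\pi\kappa/2)}{2G(\kappa)^2},\qquad s_+(1)=\frac z{\rm e},\qquad\operatorname*{Res}_{\kappa=2n}s_+=-{\rm i}r_nz^{2n}, \tag{3.1}
$$

where $r_n=1/(\pi G(2n)^2)$. We will now remove the restriction to large $B$.

The main step is a lower bound on the operator $\mathsf H$ at $\vartheta=0$. We normalize $H^2$ so that $u_q=1/(\cdot+q)$ satisfies $\langle u_q,f\rangle=f(q)$ for $q>0$. An operator of the form (2.8) has norm at most $\sup|s|$, and it is self-adjoint if $s(\bar\kappa)=\overline{s(\kappa)}$.

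We compare $G$ with $G_*(\kappa)=(1+1/2\kappa)^{1/2}$. The associated function $s_*$ has a single cut $[0,\frac12]$ in the right half plane. Collapsing the contour onto it gives

$$
\mathsf H_*=\frac1\pi\int_0^{1/2}{\rm e}^{-2B\kappa}\sqrt{\frac{1-2\kappa}{1+2\kappa}}\;|u_\kappa\rangle\langle u_\kappa|\,{\rm d}\kappa\ \ge0.
$$

By the duplication formula, $G(\kappa)=(\pi\kappa)^{-1/2}(2{\rm e}/\kappa)^{\kappa/2}\Gamma(1+\kappa/2)$. With $\ell(x)=\coth x-1/x$, the integrals of Binet and Frullani give

$$
\log G=\frac12\int_0^\infty\ell(x)\,{\rm e}^{-\kappa x}\frac{{\rm d}x}x,\qquad\log\frac{G_*}G=\frac12\int_0^\infty\big[1-{\rm e}^{-x/2}-\ell(x)\big]{\rm e}^{-\kappa x}\frac{{\rm d}x}x. \tag{3.2}
$$

The bracket is non-negative. For $x\le3/2$ we have $\ell(x)\le x/3\le1-{\rm e}^{-x/2}$, by concavity and ${\rm e}^{-3/4}<1/2$. For $x\ge3/2$ we have

$$
x\big(1-\ell(x)\big)=1-\frac{2x}{{\rm e}^{2x}-1}\ge1-\frac3{{\rm e}^3-1}>\frac2{\rm e}\ge x\,{\rm e}^{-x/2}.
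$$

Hence $|\log(G_*/G)|$ is bounded by its value $\frac12\log(\pi/2)$ at $\kappa=0$. On the imaginary axis $s$ and $s_*$ are phases, so $|s-s_*|\le\log(\pi/2)$. We obtain

$$
1+\mathsf H\ge1-\log\frac\pi2>\frac12\qquad\text{for all }B>0. \tag{3.3}
$$

By (2.15) and (3.1), the operator $\mathsf T-\mathsf H=-{\rm i}\sum_nr_n{\rm e}^{-4nB}|u_{2n}\rangle\langle u_{2n}|$ is anti-Hermitian on $H^2$. Therefore $1+\mathsf T$ is invertible on $H^2$, with $\|(1+\mathsf T)^{-1}\|<2$. It is then also invertible on $L^2(\mathcal C)$: the two versions of $\mathsf T$ are the products, in opposite orders, of $\mathsf T:L^2(\mathcal C)\to H^2$ and the restriction $H^2\to L^2(\mathcal C)$. Thus $A$ and $a$ exist and are real analytic for all $B>0$.

The chains in (2.18) involve powers of the matrix $z^nM_{nl}z^l$, where

$$
M_{nl}=\sqrt{r_nr_l}\,\big\langle u_{2n},(1+\mathsf T)^{-1}u_{2l}\big\rangle.
$$

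The first formula in (3.2) shows that $r_n<1/\pi$. By Hilbert's inequality, the Gram matrix $\sqrt{r_nr_l}/(2n+2l)$ has norm at most $1/2$, and so $\|M\|<1$. The end factors $A(\pm1,2n)$ and $a(2n)$ are bounded in $n$, so they become square summable when multiplied by $z^n$. It follows that (2.18) converges to a holomorphic function in the whole disc $|z|<1$. The construction of section 2.2 then applies, and we conclude the following.

*In the $O(3)$ model, the Borel sums which multiply the powers of $z$ in (2.24) continue analytically to all $B>0$. The resulting series in $z=\pm{\rm e}^{-2B}$ converge to the exact $e$ and $\rho$ for every $B>0$.*

At $\vartheta=0$ this covers the entire physical range $h>m$. At $\vartheta=\pi$ it covers $\rho>m/2\pi$, as we will see next.

### 3.2 An exact relation between the two angles

In this model $K(\theta)=1/(\pi^2+\theta^2)$, and $\varphi_1=\varphi_2=\varphi$ satisfies $\tilde\varphi\,(1+\tilde K)=\tilde K$ and $\tilde\varphi(0)=1/2$. Let $Z$ be the solution of Love's equation, extended to all real $\theta$:

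$$
(\mathsf LZ)(\theta)\equiv Z(\theta)-\int_{-B}^BK(\theta-\theta')Z(\theta')\,{\rm d}\theta'=1. \tag{3.4}
$$

It is even and bounded. Let $Z_I$ be its restriction to $[-B,B]$, so that $Z=1+K*Z_I$. The integral operator in (2.3) maps $Z$ to

$$
\varphi*(Z+Z_I)=\tfrac12+K*Z_I=Z-\tfrac12 .
$$

Therefore the *same* function $Z$ solves the massless equation (2.3), with driving term $1/2$. We pair the two Bethe ansatz equations with $Z$ and label quantities by the angle. This gives

$$
\rho_0=\frac m{2\pi}\int_{-B}^B{\rm e}^\theta Z\,{\rm d}\theta,\qquad\rho_\pi=\frac m{2\pi}\int_{-\infty}^B{\rm e}^\theta Z\,{\rm d}\theta. \tag{3.5}
$$

The formula for $\rho_\pi$ also holds for $B<0$ if the integral in (3.4) is oriented. The massless problem, whose direct numerical solution in [12] was delicate, is thus reduced to an equation on a finite interval.

Let a dot denote ${\rm d}/{\rm d}B$, and write $Z_B=Z(B)$. We differentiate (2.2) or (2.3) with respect to $B$ and pair the result with $\chi$ or $Z$, as in [4]. For both angles this gives $\dot e=\chi(B)^2/\pi$ and $\dot\rho=Z_B\chi(B)/\pi$, so that

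$$
h=\pi\dot\rho/Z_B^2. \tag{3.6}
$$

Next we differentiate (3.4) twice in $B$, and twice in $\theta$ with integrations by parts. The results are

$$
\mathsf L\,\partial_BZ=Z_B\big[K(\theta-B)+K(\theta+B)\big],\qquad\mathsf L(\partial_B^2-\partial_\theta^2)Z=2\dot Z_B\big[K(\theta-B)+K(\theta+B)\big].
$$

They imply the known identity $(\partial_B^2-\partial_\theta^2)Z=2(\dot Z_B/Z_B)\,\partial_BZ$ [7, 15], here for all real $\theta$. For $I=\int_{-\infty}^B{\rm e}^\theta Z\,{\rm d}\theta$, two integrations by parts then give

$$
\ddot I=I+2{\rm e}^B\dot Z_B+2\frac{\dot Z_B}{Z_B}\int_{-\infty}^B{\rm e}^\theta\partial_BZ\,{\rm d}\theta=I+2\frac{\dot Z_B}{Z_B}\dot I.
$$

The same calculation shows that $\int_B^\infty{\rm e}^{-\theta}Z\,{\rm d}\theta$ satisfies this equation. By (3.5), so do $\rho_0$ and $\rho_\pi$. In terms of (3.6) it reads $\dot h=\pi\rho/Z_B^2$.

The pairs $(\rho_0,h_0)$ and $(\rho_\pi,h_\pi)$ thus solve the same traceless linear system, and their Wronskian is constant. At $B=0$ we have $Z=1$, $\rho_0=0$, $h_0=m$ and $\rho_\pi=m/2\pi$. Therefore, at equal values of $B$,

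$$
h_0\,\rho_\pi-h_\pi\,\rho_0=\frac{m^2}{2\pi}. \tag{3.7}
$$

We can now eliminate $B$. Both densities increase with $B\ge0$, since $K>0$. From (3.6) and (3.7) we find ${\rm d}(\rho_\pi/\rho_0)/{\rm d}\rho_0=-m^2/(2\pi\rho_0^2h_0)$, and (2.24) shows that $\rho_\pi/\rho_0\to1$ at large $B$. We obtain

$$
\boxed{\ \rho_\pi=\rho_0\left[1+\frac{m^2}{2\pi}\int_{\rho_0}^\infty\frac{{\rm d}\rho}{\rho^2\,h_0(\rho)}\right],\qquad h_\pi=\frac{h_0(\rho_0)\,\rho_\pi-m^2/2\pi}{\rho_0}.\ } \tag{3.8}
$$

*The equation of state $h_0(\rho)$ of the massive theory determines that of the massless theory, for all $\rho_\pi>m/2\pi$, by a single quadrature.*

### 3.3 Testing the analytic results

We set $C=16\pi/{\rm e}$, the normalization in which the $O(3)$ expansions of [12] are written. Let $\tau=z/{\rm e}$. From (2.20), (2.22) and (3.1) we find, at $v=0$,

$$
\begin{aligned}
E&=1+2\tau\Big(2b+1-\gamma_E-\log2-\frac{{\rm i}\pi}2\Big)+(4{\rm i}-1)\tau^2+\frac{8{\rm i}}3\tau^3+\cdots,\\
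P&=1-\tau+{\rm i}\tau^2+\frac{\rm i}3\tau^3+\cdots.
\end{aligned}
$$

At this order the change of variables is $\tau=\nu P^2$, with $\nu=16\,{\rm e}^{-L-2}$. Keeping the constant term of each $\phi_{n,j}$, we get

$$
\frac e{\pi\alpha\rho^2}=1+2\nu\Big(L+3-\gamma_E-5\log2-\frac{{\rm i}\pi}2\Big)+2(1+{\rm i})\nu^2-2(1+2{\rm i})\nu^3+\cdots. \tag{3.9}
$$

The terms up to $\nu^2$ reproduce the results of [12] at both angles. At $\vartheta=\pi$, the shift of $L$ turns $-{\rm i}\pi/2$ into ${\rm i}\pi/2$, and this compensates the sign of $\nu$. This is why the leading imaginary term does not change. The $\nu^3$ term changes sign as a whole, including its imaginary part.

The same expansions give $\rho\propto{\rm e}^B(1-\tau)$, $h\propto{\rm e}^B(1+\tau)$ and $h\rho\sim m^2/(8\pi|\tau|)$. The Wronskian at $B\to\infty$ is then $m^2/2\pi$, in agreement with (3.7), whose constant was fixed at $B=0$.

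A stronger test follows by expanding (3.8) to first order in $m^2$. Write the perturbative equation of state as $h=2\pi\rho H(\alpha)$, and let $\mathsf d=-\alpha^2\partial_\alpha$. Let $e^{(1)}$ be the one-instanton series, i.e. the leading sector of $\frac12[e_0(\rho)-e_\pi(\rho)]$. To this order, the difference $h_0-h_\pi$ at equal density is

$$
\frac{m^2}{2\pi\rho}+\Big(h'-\frac h\rho\Big)(\rho_\pi-\rho_0).
$$

This gives the identity of formal series

$$
\mathsf d\,e^{(1)}=\frac{m^2}{4\pi}\left[1+(\mathsf dH)\,(2-\mathsf d)^{-1}\frac1H\right]. \tag{3.10}
$$

The perturbative coefficients of [2, 12] give $H=\alpha+\frac1{32}(4-3\zeta(3))\alpha^4+\cdots$. Fixing the integration constant with (3.9), we find

$$
e^{(1)}=\frac{m^2}{8\pi}\left[\frac2\alpha+\log\alpha+3-\gamma_E-5\log2+\frac\alpha2+\frac{4-3\zeta(3)}{32}\alpha^3+\cdots\right]. \tag{3.11}
$$

The terms $2/\alpha$, $\log\alpha$ and $\alpha/2$ agree with the direct Wiener–Hopf calculations of [3, 16].

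## 4 Fendley's integrable models

For $N\ge3$ one has $R(1)=0$, and (2.20) simplifies to

$$
W(1)=-\widehat A(-1,-1)-s_+'(1),\qquad W_0=-\widehat a(-1).
$$

By (2.12), the term $s_+'(1)$ contributes to $e$ the constant

$$
-\frac{{\rm i}\,m^2\,{\rm e}^{{\rm i}\Delta(\pi-2\vartheta)}}{16\sin(\pi\Delta)\sin(2\pi\Delta)}=\frac{m^2}{16}\,\frac{\cos\vartheta-{\rm i}\cot(\pi\Delta)}{\sin(2\pi\Delta)},\qquad\vartheta=0,\pi. \tag{4.1}
$$

Its real part is minus the vacuum energy $F(0,\vartheta)$ found in [12].

Consider next a simple pole $\xi\in\mathcal P$. At leading order in $v$, (2.22) shows that a single insertion of this pole changes $e$ at fixed $\rho$ by the relative amount

$$
-\frac{2d_\xi}{\xi(\xi-1)^2},\qquad d_\xi=-{\rm i}\,{\rm e}^{{\rm i}\Delta(\pi-2\vartheta)\xi}\,{\rm e}^{-2B\xi}\operatorname*{Res}_{\kappa=\xi}R. \tag{4.2}
$$

This has the form of the coefficient $\mathcal C_1^+$ in [12]. The residue of $R$ is real, so the phase (2.26) sends $d_\xi$ to $-\overline{d_\xi}$. We recover the rule that real parts are reversed and imaginary parts are kept.

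That rule is special to a single insertion. On a product of $r$ simple residues, the phase acts as $(-1)^r$ times complex conjugation. For $r=2$ it is the real part which is kept and the imaginary part which is reversed. Formula (2.25) also covers the double poles, which occur when $N$ is a multiple of four and produce logarithms.

The poles identified as instantons in [12] lie at $\xi=l/(2\Delta)$ and have integer $\mathcal Q=l$. The renormalon at $\xi=1$ has $\mathcal Q=2/N$. The renormalons at $\xi=(2l-1)/(1-2\Delta)$ have $\mathcal Q=2(2l-1)/(N-2)$. In every case, $\mathcal Q$ is the action of the sector in units of the instanton action.

## 5 Discussion and prospects for future work

We have shown that the Bethe ansatz free energy of these models is the convergent sum of a laterally Borel resummed trans-series, and that one trans-series describes both angles. One of the difficulties for a saddle-point description of renormalons raised in [12] was that the theta angle did not seem to act on them by a phase. By (2.26) it does, provided one allows fractional charges whose sign is correlated with the lateral resummation. We have not identified field configurations which carry these charges.

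Several questions remain open. Our argument uses the equality of the discontinuities (2.14) at the two integrable points, so (2.25) makes no claim about intermediate angles. We have proved that the Borel transforms are analytic in the upper half plane, but we have not studied their continuation through the real axis, where the alien calculus of [5–7] applies. For the coset models we have not determined the domain of convergence. Finally, the estimates in the appendices use little more than the form (2.6) of the Wiener–Hopf factor, and we expect them to extend to the other bosonic models considered in [7].

## A Summability of the perturbative kernel

Put $\kappa=vx$, with $x$ on a ray of angle $\beta\in\{0,\pm(\pi/2-\epsilon)\}$. For each $\beta$ we restrict $v$ to the sector $\epsilon\le\beta+\arg v\le\pi-\epsilon$. These three sectors cover $\Omega$. We choose the discs in $U$ small enough that $|q+\kappa|$ is bounded below for $q\in U$ and $\epsilon\le\arg\kappa\le\pi-\epsilon$.

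Let $\Pi(\kappa)$ be a product of at most two factors $1/(q+\kappa)$, with $q\in U$. By (2.14) and (2.21),

$$
w(vx)\Pi(vx)={\rm e}^{-x}F(x,vx),\qquad F(x,\kappa)=x^{2\Delta\kappa}\cos(\pi\Delta\kappa)\frac{g(-\kappa)}{g(\kappa)}\Pi(\kappa).
$$

Let $F_j(x)$ be the Taylor coefficients of $F$ in $\kappa$, and let $\eta=\frac14\sin\epsilon$. We claim that, for small $|v|$ and $n\ge1$,

$$
\Big|{\rm e}^{-x}\Big(F(x,vx)-\sum_{j<n}F_j(x)(vx)^j\Big)\Big|\le c^{n+1}n!\,|v|^n\,|x|^{3/4}{\rm e}^{-\eta|x|}, \tag{A.1}
$$

uniformly in $\Pi$.

For $|\kappa|\le1/4$, the function $F$ is holomorphic and bounded by $c\,\varrho(x)$, where $\varrho=|x|^{1/4}+|x|^{-1/4}$. Hence $|F_j|\le c\,4^j\varrho$. There are two cases.

- If $|vx|\le1/8$, the Taylor remainder is at most $2c\,\varrho\,|4vx|^n$.
- If $|vx|\ge1/8$, the Taylor polynomial is at most $2c\,\varrho\,|8vx|^n$. Moreover, $F(x,vx)=v^{-2\Delta\kappa}R(\kappa)\cos(\pi\Delta\kappa)\Pi$ is bounded by $c\exp(2\Delta|v\log v||x|)\le c\,{\rm e}^{\eta|x|}$.

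In both cases the remainder is $O(\varrho\,|8vx|^n{\rm e}^{\eta|x|})$. Now (A.1) follows from $|{\rm e}^{-x}|\le{\rm e}^{-4\eta|x|}$ and $|x|^{n-1}{\rm e}^{-\eta|x|}\le(n-1)!\,\eta^{1-n}$. In particular, $\mu(x)=w(vx)$ and $\mu\Pi$ are Gevrey with values in $L^1\cap L^\infty$, and the leading term of $\mu$ is ${\rm e}^{-x}$.

If we parametrize the ray by $|x|$, then $\mathsf T=\mathsf C\mu$. Here $\mathsf C$ is the Carleman operator, with kernel $1/(\pi(|x|+|x'|))$, and it satisfies $0\le\mathsf C\le1$ on $L^2$. On the ray we have $\inf\operatorname{Re}{\rm e}^{-x}>-1$. The real part of $1+\mathsf C^{1/2}{\rm e}^{-x}\mathsf C^{1/2}$ is therefore bounded below by a positive constant. This operator is invertible, and hence so is $1+\mathsf C{\rm e}^{-x}$.

It follows that $(1+\mathsf C\mu)^{-1}$ exists for small $v$ and is Gevrey in operator norm. Then

$$
d(x,q)\equiv D(vx,q)=(1+\mathsf C\mu)^{-1}\mathsf C\,\frac\mu{q+vx}
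$$

is Gevrey in $L^2$, and

$$
D(p,q)=\frac v\pi\int\frac{\mu(x)}{p+vx}\left[\frac1{q+vx}-d(x,q)\right]{\rm d}x \tag{A.2}
$$

is Gevrey, uniformly on $U\times U$.

The three choices of $\beta$ give the same function on the overlaps. Indeed, a solution $D=\mathsf TA$ on one ray is holomorphic in the upper half plane. It is $O(|p|^{-1/2})$ by the Cauchy–Schwarz inequality, and square integrable on the other ray by Hilbert's inequality. Since $w$ is holomorphic and decays exponentially between the two rays, the contour can be rotated, and uniqueness identifies the two solutions. Thus $D$ is Gevrey on all of $\Omega$.

At leading order, $d=(1-\psi)/q$, where $(1+\mathsf C{\rm e}^{-x})\psi=1$. Formula 6.627 of [17] gives

$$
\int_0^\infty\frac{{\rm e}^{-x/2}K_0(x/2)}{\sqrt x\,(x+y)}\,{\rm d}x=\frac\pi{\sqrt y}\,{\rm e}^{y/2}K_0(y/2).
$$

Together with its $y\to\infty$ limit, this shows that

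$$
\psi(x)=\sqrt{x/\pi}\;{\rm e}^{x/2}K_0(x/2). \tag{A.3}
$$

Since $\int_0^\infty{\rm e}^{-x}\psi\,{\rm d}x=\pi/4$, the first formula in (2.22) follows from (A.2).

## B The behavior at the origin

The Mellin transform turns $\mathsf C$ into multiplication by $1/\sin\pi\lambda$. Therefore $\mathsf N=(1+\mathsf C)^{-1}\mathsf C$ has the multiplier

$$
\frac1{1+\sin\pi\lambda}=\frac2{\pi^2}\int_0^\infty\frac{x^{\lambda-1/2}\log x}{x^2-1}\,{\rm d}x,
$$

and its kernel is

$$
n(p,\kappa)=\frac2{\pi^2}\,\frac{\sqrt{p\kappa}\,\log(p/\kappa)}{p^2-\kappa^2},\qquad\int_{\mathcal C}n(p,\kappa)\,{\rm d}\kappa=1. \tag{B.1}
$$

This kernel is holomorphic for $p\notin-\mathcal C$. If $p$ stays at a positive angle from $-\mathcal C$, it is bounded both by $c/|\kappa|$ and by $c|p|^{1/4}|\kappa|^{-5/4}$, and $\int|n|\,|{\rm d}\kappa|$ is bounded.

Equation (2.16) can be rewritten as

$$
D=\mathsf N\Psi,\qquad\Psi(\kappa)=\frac{w(\kappa)}{\kappa+q}+\big(1-w(\kappa)\big)D(\kappa,q). \tag{B.2}
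$$

This holds on $\mathcal C$, and hence for all $p\notin-\mathcal C$ by analyticity. Since $1-w=O(\kappa\log\kappa)$ at the origin, we obtain

$$
\|D\|_\infty\le c\,\Big\|\frac w{\kappa+q}\Big\|_\infty+c\,\Big\|\frac{1-w}\kappa\Big\|_2\|D\|_2<\infty. \tag{B.3}
$$

Thus $1/q-\Psi=O(\min(|\kappa|^{3/4},1))$, uniformly for $q\in U$. By (B.1) and (B.2),

$$
A(p,q)=-\frac p{q(p+q)}+\int_{\mathcal C}n(p,\kappa)\Big(\frac1q-\Psi(\kappa)\Big){\rm d}\kappa=O(|p|^{1/4}).
$$

For $p>0$ we have

$$
n({\rm e}^{{\rm i}\pi}p,\kappa)-{\rm i}\,n(p,\kappa)=\frac2\pi\,\frac{\sqrt{p\kappa}}{\kappa^2-p^2}.
$$

Dominated convergence then shows that the limit (2.17) exists, uniformly in $q$, and equals

$$
a(q)=\frac2\pi\int_{\mathcal C}\kappa^{-3/2}\Big(\frac1q-\Psi(\kappa)\Big){\rm d}\kappa. \tag{B.4}
$$

So far we have only used that $1+\mathsf T$ is invertible. The argument therefore applies to all $B>0$ in section 3.1.

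For complex $v$ we take (B.4) as the definition of $a$. It is independent of the ray, by the above bound on $1/q-\Psi$. In the variable $x$ it reads

$$
\sqrt v\,a(q)=\frac2\pi\int x^{-3/2}\left[\frac1q-\frac\mu{q+vx}-(1-\mu)\,d(x,q)\right]{\rm d}x. \tag{B.5}
$$

By (A.1), the function $(1-\mu)/x$ is Gevrey in $L^2$. Equation (B.2) and the bilinear bound in (B.3) then show that $d$ is Gevrey in $L^\infty$. Again by (A.1), the functions $x^{-3/2}(1-\mu)$ and $x^{-3/2}(1/q-\mu/(q+vx))$ are Gevrey in $L^1$. Hence (B.5) is Gevrey on $\Omega$, uniformly for $q\in U$. By (A.3), its leading term is

$$
\frac2{\pi q}\int_0^\infty x^{-3/2}(1-{\rm e}^{-x})\,\psi(x)\,{\rm d}x=\frac4{\pi^{3/2}q}\int_0^\infty K_0(y)\sinh y\,\frac{{\rm d}y}y=\frac{\sqrt\pi}q .
$$

This completes the proof of (2.22).
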